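\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zh}{\mathbb{Z}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\Er}[1]{E\langle #1\rangle}
\newcommand{\fps}[2]{#1[\![#2]\!]}
\newcommand{\Sg}{\Sigma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Splitting the $\BP{n}$ homology and cohomology of elementary Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

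In this paper we decompose the spectrum $\BP{m,n}\wedge BV_{k+}$ as a wedge of indecomposable $\BP{m,n}$-modules, where $V_k=(\Zh/p)^k$. The prime $p$ and the rank $k$ are arbitrary, and $n$ may be infinite, so the case of $BP$ is included. Up to suspension, at most $n+2-m$ different modules occur, and we give their multiplicities explicitly. We deduce the structure of $\BP{m,n}^*BV_k$ as a module over the coefficients, and then determine how far the statements about its torsion extend to other finite Abelian $p$-groups. The relation to earlier work is as follows.
\begin{enumerate}
\item Strickland~\cite{St} showed that torsion first appears in $\BP{m,n}^*BV_k$ when $k=n+1-m$. In that rank he proved that it is a free module of rank one over a polynomial ring, and gave three formulae for a generator. He also filtered the cohomology using certain rings $A(j)^*$ of level structures, and proposed that these rings should be realised by spectra and the filtration by a stable splitting. We prove this, and our splitting holds in all ranks.
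\item Powell~\cite{Po} described $\BP{n}^*BV_k$ for all $k$ by a presentation in terms of $BP^*BV_k$ and mod $p$ cohomology. He proved that the $v_n$-torsion is a trivial module, isomorphic to the image of $Q_0\cdots Q_n$, and indicated that his method adapts to other quotients of $BP$. We recover this description of the torsion. In addition we show that it is a direct summand, identify the complement, give a basis, and realise the decomposition by spectra.
\item For $m=0$ and $n=1$ our splitting is that of Ossa~\cite{Os}. We know of no earlier splitting of this kind for general $n$.
\item Johnson and Wilson~\cite{JW} found a filtration of $BP_*BV_k$ whose quotients are made from tensor powers of $\widetilde{BP}_*B\Zh/p$. Hanke~\cite[Theorem 2.2]{Ha} replaced the filtration by a direct sum of $BP_*$-modules for odd $p$, and conjectured that this can also be done for $p=2$. We obtain the direct sum at every prime, on the level of module spectra. Our inductive step is a topological form of the $\Tor$ calculation in~\cite[Theorem 4.1]{JW}. Hanke's results on canonicity and comodule structures are not addressed here.
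\item The factorisation of the $p$-series that drives the proof is taken from~\cite{St}, and comes from the theory of level structures~\cite{Dr,GS}. We give short proofs of the facts that we need about it. We also use Angeltveit's results on quotients of even ring spectra~\cite{An}, and Dickson's theorem on invariants (see~\cite{Wi}).
\end{enumerate}

\section{Statement of results}

Fix a prime $p$ and $0\le m\le n\le\infty$ with $m$ finite, and put $w=n+1-m$. Let $E=\BP{m,n}$, so that $E^*=BP^*/(v_i\mid i<m\text{ or }i>n)$. The generators are chosen as in~\cite[Section 3]{St}. In particular $v_0=p$ and
\[ [p](t)=v_it^{p^i}\pmod{v_0,\ldots,v_{i-1},t^{p^i+1}}. \]
Rings are graded cohomologically, all elements are homogeneous, and power series rings are taken in the graded sense. Let $I_r\le E^*$ be generated by the $v_i$ with $m\le i<r$, and let $I$ be generated by all those with $i\geq m$. We write
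\begin{gather*}
 H=H\Fp,\qquad B=B\Zh/p,\qquad Z=\mathbb{C}P^\infty,\qquad
 S_j=E^*Z^j=\fps{E^*}{x_0,\ldots,x_{j-1}},\\
 N_j=p^{m+j},\qquad d_j=2(N_0+\cdots+N_{j-1}).
\end{gather*}
As explained in Section~\ref{sec-spectra}, $E$ is a strictly associative $MU$-algebra, and modules over it are strict modules. For a left $E$-module $M$ we put $M^\vee=F_E(M,E)$.

\begin{definition}\label{defn-A}
For $\lm\in\{0,\ldots,p-1\}^j$ put $[\lm](x)=[\lm_0](x_0)+_F\cdots+_F[\lm_{j-1}](x_{j-1})$, and let
\[ \phi_j(t)=\prod_\lm(t-[\lm](x))^{p^m}\in S_j[t]. \]
This is monic of degree $N_j$. Let $\psi_j(t)\in\fps{S_j}{t}$ be the quotient in the Weierstrass division of $[p](t)$ by $\phi_j(t)$, and put $\psi_j=\psi_j(x_j)\in S_{j+1}$. For $j\le w$ we define
\[ A(j)^*=S_j/(\psi_0,\ldots,\psi_{j-1}). \]
For finite $n$ this is the ring of the same name in~\cite[Theorem 5.5]{St}.
\end{definition}

\begin{definition}
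If $f=\sum_rf_rs^r$ has nonnegative integer coefficients, then $f\cdot M$ denotes the wedge containing $f_r$ copies of $\Sg^rM$ for each $r$. Let $h_r$ be the complete symmetric polynomial of degree $r$, with $h_r=0$ for $r<0$. We put
\[ b_j=\frac{1-s^{2N_j}}{1-s^2},\qquad
   e_j=\prod_{i<j}\frac{1-s^{2(N_j-N_i)}}{1-s^2},\qquad
   \tau_k=\frac{s^w}{(1-s^2)^w}\,
      h_{k-w}\Bigl(b_0,\ldots,b_{w-1},\frac1{1-s}\Bigr), \]
where $\tau_k=0$ if $k<w$.
\end{definition}

Here is the main theorem.

\begin{theorem}\label{thm-main}
There are left $E$-modules $M(j)$, for finite $j\le w$, such that for every $k\ge0$ we have an equivalence of $E$-modules
\[ E\wedge BV_{k+}\simeq
   \Bigl(\bigvee_{0\le j<w}s^{d_j}h_{k-j}(b_0,\ldots,b_j)\cdot M(j)\Bigr)
   \vee\tau_k\cdot H. \]
They have the following properties.
\begin{itemize}
\item[(a)] $M(j)^\vee$ is an associative $MU$-algebra $A(j)$ under $E$, with homotopy ring $A(j)^*$.
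\item[(b)] $\pi_*\Sg^{d_j}M(j)$ is the $j$-th tensor power of $E_{\mathrm{odd}}B$ over $E_*$.
\item[(c)] If $n$ is finite, then $\Sg^{d_w}M(w)\simeq\Sg^wH\wedge Z^w_+$.
\item[(d)] For $j<w$ we have $M(j)\simeq e_j\cdot W(j)$, where $W(j)$ is an indecomposable $E$-module.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-conj}
\begin{itemize}
\item[(a)] For $k\le w$, the $E$-module $F(BV_{k+},E)$ is a finite wedge of suspensions of $A(0),\ldots,A(k)$.
\item[(b)] At every prime there is an isomorphism of $BP_*$-modules
\[ \widetilde{BP}_*(B^{\wedge k})\cong\bigoplus J_1\otimes_{BP_*}\cdots\otimes_{BP_*}J_k. \]
The sum is over all sequences in which each $J_i$ is either $\widetilde{BP}_*B$ or the free module on generators of degrees $2,4,\ldots,2p^j-2$, where $j$ is the number of earlier factors equal to $\widetilde{BP}_*B$.
\end{itemize}
\end{corollary}

Part (a) is the splitting proposed at the end of~\cite{St}. That proposal is worded for the smash product, but one has to dualise, because $A(j)$ is not bounded below when $j>0$. Part (b) is the decomposition of~\cite[Theorem 2.2]{Ha}.

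For the remaining statements we take $n$ finite. If $G$ is a finite Abelian $p$-group, let $T(G)\le E^*BG$ consist of the elements killed by some nonzero element of $E^*$. Let $\rho\colon E\to H$ be the reduction map, and let $q=q_n\cdots q_m\colon H\to\Sg^{d_w-w}E$ be the iterated Bockstein map. By~\cite[Section 3]{St} we have $\rho q=\pm Q_n\cdots Q_m$, where the $Q_i$ are the Milnor operations. The group $H^*BV_k$ has a basis of monomials $a_Ux^e$, where $U\subseteq\{0,\ldots,k-1\}$, $e\in\mathbb{N}^k$, and $a_U$ is the product of the classes $a_i\in H^1BV_k$ for $i\in U$.

\begin{definition}
Given $U$, let $u(i)$ be the number of elements of $U$ less than $i$. We call $a_Ux^e$ \emph{admissible} if $|U|\ge w$, and $e_i<N_{u(i)}$ whenever $i\notin U$ and $u(i)<w$.
\end{definition}

\begin{theorem}\label{thm-torsion}
For every $k$, the $E^*$-module $E^*BV_k$ is the direct sum of $T(V_k)$ and finitely many shifted copies of the torsion-free modules $A(j)^*$ with $j<w$. We have
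\[ T(V_k)=\ann(v_m)=\ann(I)=q(H^*BV_k), \]
and $\rho$ maps this group isomorphically to $Q_n\cdots Q_mH^*BV_k$. The images under $q$ of the admissible monomials form an $\Fp$-basis, so the Poincar\'e series of $T(V_k)$ is $s^{d_w-w}\tau_k$.
\end{theorem}

When $k=w$ this says that $T(V_w)$ is free over $\Fp[x_0,\ldots,x_{w-1}]$ on $q(a_0\cdots a_{w-1})$, as in~\cite[Theorem 2.8]{St}. That theorem also identifies the generator, up to sign, with a product of Euler classes and with the determinant
\[ \al=\det(\pi_i(x_j)),\qquad\text{where }[p](t)=\sum_{i=m}^nv_i\pi_i(t). \]
For other groups we have the following result.

\begin{theorem}\label{thm-abelian}
Let $G$ be a finite Abelian $p$-group of rank $k$.
\begin{itemize}
\item[(a)] $T(G)$ is killed by a power of $I$, and it vanishes if and only if $k<w$.
\item[(b)] If $k=w$, then the annihilator of $I$ in $E^*BG$ is free of rank one over $\Fp[x_0,\ldots,x_{w-1}]$, generated by the pullback of $\al$ along $G\to G/pG=V_w$.
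\item[(c)] If $k=w$, then the localisation of the $S_w$-module $T(G)$ at the prime $IS_w$ has length
\[ \sum_{K\le pG}|K|^m, \]
where the sum is over all subgroups of $pG$.
\item[(d)] If $k\ge w$, then the following are equivalent: $G$ is elementary Abelian; $T(G)$ maps injectively to $H^*BG$; $I$ annihilates $T(G)$.
\end{itemize}
\end{theorem}

For example, the torsion in $\BP{1}^*B(\Zh/p^2)^2$ has length $p+3$ in this sense. Part (d) shows that, among Abelian $p$-groups of rank at least $w$, only the elementary ones admit a splitting into suspensions of the modules of Theorem~\ref{thm-main}.

The idea of the main proof is simple. The spectrum $M(j)\wedge B_+$ is the fibre of $[p](x)$ acting on $M(j)\wedge Z_+$. On this spectrum $[p](x)$ factors as $\psi_j(x)\phi_j(x)$. The factor $\phi_j(x)$ is monic, so it is a split epimorphism whose fibre is a finite wedge of suspensions of $M(j)$. The fibre of the other factor is $M(j+1)$, by definition. Sections~\ref{sec-spectra} and~\ref{sec-alg} supply the topology and algebra needed to say this precisely. Theorem~\ref{thm-main} and its corollary are proved in Section~\ref{sec-split}, and the other two theorems in Section~\ref{sec-torsion}.

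\section{The spectra $M(X;g)$}\label{sec-spectra}

We work in the setting of~\cite{EKMM}, with $MU$ localised at $p$. Let $R$ be a commutative $S$-algebra with homotopy in even degrees. Angeltveit proved that the quotient of $R$ by a non-zero-divisor admits the structure of an associative $R$-algebra, and that any homotopy associative product on the quotient by a regular sequence extends to such a structure~\cite[Corollaries 3.2 and 3.7]{An}. As $E$ is a regular quotient of $MU$, we may fix an associative $MU$-algebra structure on it. We also fix lifts of the $v_i$ to $MU^*$.

For finite $r$ with $m\le r\le n$, let $\Er{r}$ be the smash product over $MU$ of $E$ and the modules $MU/v_i$ with $r<i\le n$. This is a left $E$-module with homotopy $\BP{m,r}^*$. We say that a module has \emph{finite type} if it is bounded below and each homotopy group is finitely generated over $\Zh_{(p)}$.

\begin{lemma}\label{lem-detect}
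If $M$ is an $E$-module of finite type and $F_E(M,\Er{r})=0$ for some $r$, then $M=0$.
\end{lemma}
\begin{proof}
The module $H$ is built from finitely many suspensions of $\Er{r}$, so $F_E(M,H)=0$. If $M$ were nonzero, a surjection from its bottom homotopy group to $\Fp$ would give a nonzero map from $M$ to a suspension of $H$.
\end{proof}

Let $X$ be $Z^j$ or $BU(N)$. Then $MU^X=F(X_+,MU)$ is a commutative $S$-algebra whose homotopy ring is an even domain, and $E^X=F(X_+,E)$ is an associative $MU^X$-algebra. The map $MU^*X\to E^*X$ is surjective. The cap product makes $E\wedge X_+$ a right $E^X$-module, and this action commutes with the left action of $E$.

\begin{definition}
Given a finite sequence $g$ of nonzero elements of $E^*X$, choose lifts $\tilde g_i\in MU^*X$ and an associative $MU^X$-algebra structure on each $MU^X/\tilde g_i$. Let $K(g)$ be the smash product of these algebras over $MU^X$, and put
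\[ A(X;g)=K(g)\wedge_{MU^X}E^X,\qquad M(X;g)=F_{MU^X}(K(g),E\wedge X_+). \]
\end{definition}

Thus $A(X;g)$ is an associative $MU^X$-algebra under $E^X$. The left $E$-module $M(X;g)$ is obtained from $E\wedge X_+$ by taking successive fibres of the $\tilde g_i$. It has finite type, and it comes with a map to $E\wedge X_+$.

\begin{lemma}\label{lem-M}
\begin{itemize}
\item[(a)] For any left $E$-module $E'$ we have $F_E(M(X;g),E')\simeq K(g)\wedge_{MU^X}F(X_+,E')$. In particular $M(X;g)^\vee\simeq A(X;g)$. If $g$ is regular on $(E')^*X$, then $F_E(M(X;g),E')$ has homotopy $(E')^*X/(g)$.
\item[(b)] The action of $MU^*X$ on $M(X;g)$ by $E$-module maps factors through the ring $\pi_*A(X;g)$.
\item[(c)] Suppose that $g$ is regular, that $\gamma\colon X\to Y$ is a map, and that $g'$ is a sequence in $E^*Y$ with $\gamma^*g'_i\in(g)$ for all $i$. Then there is a map of $E$-modules $M(X;g)\to M(Y;g')$ covering $\gamma\colon E\wedge X_+\to E\wedge Y_+$.
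\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $K(g)$ is a finite $MU^X$-module and $F_E(E\wedge X_+,E')=F(X_+,E')$.

For (b), we rewrite $M(X;g)$ as $F_{E^X}(A(X;g),E\wedge X_+)$, using maps of right $E^X$-modules. Left multiplication on $A(X;g)$ makes this a right $A(X;g)$-module, and the action commutes with that of $E$.

For (c), each $\tilde g'_i$ maps to zero in $\pi_*A(X;g)$, so the unit $MU^Y\to A(X;g)$ extends over $MU^Y/\tilde g'_i$. Multiplying these extensions together, and then by the map $E^Y\to A(X;g)$, gives a map of right $E^Y$-modules $A(Y;g')\to A(X;g)$ that sends $1$ to $1$. As $\gamma\colon E\wedge X_+\to E\wedge Y_+$ is a map of $(E,E^Y)$-bimodules, we obtain the required map
\[ F_{E^X}(A(X;g),E\wedge X_+)\to F_{E^Y}(A(Y;g'),E\wedge Y_+).\qedhere \]
\end{proof}

\section{Commutative algebra}\label{sec-alg}

We filter $S_j$ by giving each $x_i$ weight one, and $E^*BU(N)=\fps{E^*}{c_1,\ldots,c_N}$ by giving $c_i$ weight $i$. Quotient rings have the quotient filtration. We call a filtered ring \emph{complete} if it is complete and separated in each degree. The \emph{leading form} of a nonzero element is its nonzero class in the associated graded ring.

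Over a complete ring we have Weierstrass division. If $\phi(t)$ is a monic polynomial of degree $N$ whose lower coefficients have positive filtration, then every series is uniquely the sum of a multiple of $\phi$ and a polynomial of degree less than $N$. Moreover, $\phi$ is not a zero-divisor.

\begin{lemma}\label{lem-gr}
Let $R$ be complete, and suppose that the leading form $\bar g$ of $g\in R$ is not a zero-divisor in $\gr R$. Then $g$ is not a zero-divisor, $R/g$ is complete, and $\gr(R/g)=(\gr R)/\bar g$.
\end{lemma}
\begin{proof}
Let $R_i$ be the $i$-th filtration ideal, and let $\bar g$ have weight $e$. Multiplication by $g$ raises the filtration of every nonzero element by exactly $e$. We therefore have exact sequences
\[ 0\to R/R_i\xrightarrow{g}R/R_{i+e}\to R/(g,R_{i+e})\to0. \]
These identify $\gr(R/g)$, and the other claims follow by passing to the inverse limit.
\end{proof}

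\begin{definition}
Let $j\le w$. A \emph{standard quotient} of $S_j$ is a ring $R=S_j/(g_0,\ldots,g_{j-1})$, where the constant term of $g_i$ is congruent to $v_{m+i}$ modulo $I_{m+i}$.
\end{definition}

By Lemma~\ref{lem-gr}, the sequence $g$ is regular, $R$ is complete, and
\begin{equation}\label{eq-gr}
 \gr R=(E^*/I_{m+j})[x_0,\ldots,x_{j-1}].
\end{equation}
In particular, $R$ is a domain. If $j=w$ then~\eqref{eq-gr} shows that $R$ is $\Fp$ in degree zero and vanishes in negative degrees. Hence $IR=0$, and
\begin{equation}\label{eq-top}
 (g_0,\ldots,g_{w-1})=IS_w,\qquad R=\Fp[x_0,\ldots,x_{w-1}].
\end{equation}

\begin{lemma}\label{lem-divide}
Let $R$ be a standard quotient of $S_j$, and suppose that the group $L$ generated by the $x_i$ under $+_F$ is a finite $p$-group. Then $L$ has rank $j$, and $[p](t)=\phi_L(t)\psi_L(t)$ for a unique series $\psi_L$, where
\[ \phi_L(t)=\prod_{a\in L[p]}(t-a)^{p^m}. \]
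If $j<w$, then $\psi_L(0)=v_{m+j}$ modulo positive filtration, and $v_m\ne0$ in $R$.
\end{lemma}
\begin{proof}
By~\eqref{eq-gr}, the group $L$ maps onto a copy of $\Fp^j$ in $\gr^1R$. It therefore has rank $j$, and $|L[p]|=p^j$.

Suppose that $v_i=0$ in $R$ for all $i<r$. Then $[p](t)=f(t^{p^r})$ for some series $f$, by a standard property of formal group laws. The elements $a^{p^r}$ with $a\in L[p]$ are roots of $f$. They are distinct, because either $r=0$ or $R$ is a domain of characteristic $p$. Dividing by one linear factor at a time, we find that $\prod_a(t-a)^{p^r}$ divides $[p](t)$. The case $r=m$ gives the factorisation.

Now let $j<w$. Modulo positive filtration, $R$ becomes $E^*/I_{m+j}$, the polynomial $\phi_L$ becomes $t^{N_j}$, and $[p](t)$ begins with the nonzero term $v_{m+j}t^{N_j}$. This determines $\psi_L(0)$. If $v_m$ were zero in $R$ we could take $r=m+1$, and $t^{pN_j}$ would divide the reduction of $[p](t)$, which is false.
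\end{proof}

\begin{proposition}\label{prop-A}
For $j\le w$, the ring $A(j)^*$ is a standard quotient of $S_j$, and $[p](t)=\phi_j(t)\psi_j(t)$ in $\fps{A(j)^*}{t}$.
\end{proposition}
\begin{proof}
Setting all the $x$'s to zero shows that the constant term of $\psi_i$ is the coefficient of $t^{N_i}$ in $[p](t)$. So $A(j)^*$ is standard. By induction on $j$, we have $[p](x_i)=\phi_i(x_i)\psi_i=0$ in $A(j)^*$ for $i<j$. Lemma~\ref{lem-divide} now applies with $\phi_L=\phi_j$, and $\psi_L(t)=\psi_j(t)$ by uniqueness of division.
\end{proof}

Fix $1\le j\le w$ and put $N=N_j$. Let $\gamma\colon Z^j\to BU(N)$ classify the sum of $p^m$ copies of each of the line bundles with Euler classes $[\lm](x)$. Then $\gamma^*c_l$ is, up to sign, the coefficient of $t^{N-l}$ in $\phi_j(t)$. Put $y_i=c_{N-N_i}$ for $0\le i<j$.

Dickson's theorem says that $\prod_{\lm\in\Fp^j}(t-\sum_i\lm_ix_i)$ has the form $t^{p^j}+\sum_{i<j}\delta_it^{p^i}$, and that the $GL_j(\Fp)$-invariants in $\Fp[x_0,\ldots,x_{j-1}]$ form a polynomial ring on the $\delta_i$. Thus the image of $y_i$ in $A(j)^*$ has leading form $\pm\delta_i^{p^m}$, and each of the other classes $c_l$ maps to an element of filtration greater than $l$.

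\begin{proposition}\label{prop-C}
There is a sequence $g(j)$ in $E^*BU(N)$ which maps to zero in $A(j)^*$, and whose leading forms are $v_m,\ldots,v_{m+j-1}$ together with the classes $c_l$ other than $y_0,\ldots,y_{j-1}$.
\end{proposition}
\begin{proof}
Let $C\le A(j)^*$ be the image of $E^*BU(N)$. We first find two constraints on the leading forms of elements of $C$.

Let $S'\le S_j$ be the ring of series in the $x_i^{p^m}$. If $m>0$ we are in characteristic $p$, so in all cases $[p](t)$ and $\phi_0(t),\ldots,\phi_j(t)$ lie in $\fps{S'}{t^{p^m}}$. By uniqueness of division, $\psi_i\in S'$ for $i<j$. Lemma~\ref{lem-gr} shows that $S'/(\psi_0,\ldots,\psi_{j-1})$ has associated graded ring $(E^*/I_{m+j})[x_0^{p^m},\ldots,x_{j-1}^{p^m}]$, which injects into $\gr A(j)^*$. As $\gamma^*$ takes values in $S'$, all leading forms of elements of $C$ lie in this subring.

Next, a matrix $\sigma\in GL_j(\Fp)$ with rows $\sigma_i$ gives a map $\sigma\colon S_j\to A(j)^*$ sending $x_i$ to $[\sigma_i](x)$. It permutes the elements $[\lm](x)$, so $\sigma\phi_j(t)=\phi_j(t)$. For $i<j$, the polynomial $\sigma\phi_{i+1}(t)$ therefore divides $[p](t)$. Since $(t-x_i)\phi_i(t)$ divides $\phi_{i+1}(t)$, it follows that $t-\sigma x_i$ divides $\sigma\psi_i(t)$, so $\sigma\psi_i=0$. Thus $\sigma$ induces a filtered endomorphism of $A(j)^*$. It fixes $C$ and acts on $\gr A(j)^*$ in the usual way, so the leading forms of elements of $C$ are invariant.

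By Dickson's theorem, these leading forms are polynomials over $E^*/I_{m+j}$ in the $\delta_i^{p^m}$. By successive approximation, every element of $C$ of filtration at least $r$ is therefore the image of a series in $y_0,\ldots,y_{j-1}$ whose terms have weight at least $r$. We apply this to $v_m,\ldots,v_{m+j-1}$ with $r=1$, and to each remaining $c_l$ with $r=l+1$. Subtracting the resulting series gives $g(j)$.
\end{proof}

\section{The structure of $E\wedge BV_{k+}$}\label{sec-split}

Choose a lift of each $\psi_i$ to $MU^*Z^{i+1}$, and use its pullbacks in what follows. For $j\le w$ we define
\[ A(j)=A(Z^j;\psi_0,\ldots,\psi_{j-1}),\qquad M(j)=M(Z^j;\psi_0,\ldots,\psi_{j-1}). \]
In particular $M(0)=E$. Lemma~\ref{lem-M}(a) and Proposition~\ref{prop-A} give Theorem~\ref{thm-main}(a).

\begin{proposition}\label{prop-step}
For $j<w$ there is an equivalence of $E$-modules
\[ M(j)\wedge B_+\simeq b_j\cdot M(j)\vee\Sg^{2N_j}M(j+1). \]
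Its component in the unsuspended copy of $M(j)$ is induced by $B_+\to S^0$.
\end{proposition}
\begin{proof}
Write $x=x_j$, $N=N_j$ and $\phi=\phi_j(x)$, and put
\[ P=M(j)\wedge Z_+=M(Z^{j+1};\psi_0,\ldots,\psi_{j-1}). \]
By Lemma~\ref{lem-M}(b), the ring $\fps{A(j)^*}{x}$ acts on $P$ by $E$-module maps. By Proposition~\ref{prop-A}, the map $[p](x)$ is therefore the composite
\[ P\xrightarrow{\phi}\Sg^{2N}P\xrightarrow{\psi_j}\Sg^2P. \]
The fibre of the second map is $\Sg^{2N}M(j+1)$. The space $B$ is a circle bundle over $Z$ with Euler class $[p](x)$, so the Thom isomorphism shows that the fibre of the composite is $M(j)\wedge B_+$.

Let $\epsilon\colon P\to M(j)$ be induced by $Z_+\to S^0$, and consider the map
\[ \theta=(\epsilon,\epsilon x,\ldots,\epsilon x^{N-1},\phi)\colon
   P\to\bigvee_{i<N}\Sg^{2i}M(j)\vee\Sg^{2N}P. \]
We claim that this is an equivalence. We have $\pi_*P=\bigoplus_{l\ge0}\pi_*M(j)\beta_l$, with $x\beta_l=\beta_{l-1}$ and $x\beta_0=0$. If we replace $\phi$ by $x^N$, then $\pi_*\theta$ is clearly bijective. The coefficients of $\phi-x^N$ have positive cohomological degree, so they strictly lower the degree of elements of $\pi_*M(j)$. Filter source and target by the degree of the coefficients in $\pi_*M(j)$. The filtration is finite in each total degree, because $M(j)$ is bounded below, and $\pi_*\theta$ is bijective on the associated graded groups. This proves the claim.

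Under $\theta$, the map $[p](x)$ becomes zero on the first $N$ summands and $\psi_j$ on the last one. Taking fibres gives the result.
\end{proof}

\begin{proposition}\label{prop-homotopy}
Parts (b) and (c) of Theorem~\ref{thm-main} hold.
\end{proposition}
\begin{proof}
Filter $E_*Z^j$ by the skeleta of $Z^j$. Each $\psi_i$ acts on the associated graded module through its constant term. As the filtration is exhaustive and bounded below, it follows that $\psi_0,\ldots,\psi_{j-1}$ is regular on $E_*Z^j$. By induction, $\pi_*M(j)$ is a shift of the quotient by this sequence, and for $j<w$ the map $\psi_j$ in the previous proof is injective on homotopy.

Thus $\pi_*\Sg^{2N_j}M(j+1)$ is the desuspension of the cokernel of $\psi_j\colon\pi_*\Sg^{2N_j}P\to\pi_*\Sg^2P$. As $\phi$ is surjective on homotopy, this is also the cokernel of $[p](x)$. By the Gysin sequence for $E_*B$ and right exactness of the tensor product, we get
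\[ \pi_*\Sg^{2N_j}M(j+1)\cong\pi_*M(j)\otimes_{E_*}E_{\mathrm{odd}}B. \]
This proves (b).

Now let $n$ be finite. By~\eqref{eq-top}, the regular sequences $\psi_0,\ldots,\psi_{w-1}$ and $v_m,\ldots,v_n$ generate the same ideal in $S_w$. Lemma~\ref{lem-M} gives a map $M(w)\to M(Z^w;v_m,\ldots,v_n)$ whose dual is an equivalence, so it is an equivalence by Lemma~\ref{lem-detect}. Let $K$ be the smash product over $MU$ of $MU/v_m,\ldots,MU/v_n$. The target of our map is $F_{MU}(K,E)\wedge Z^w_+$. The $MU$-linear dual of $MU/v_i$ is $\Sg^{1-2p^i}MU/v_i$, so
\begin{equation}\label{eq-dualH}
 F_{MU}(K,E)\simeq\Sg^{w-d_w}H.
\end{equation}
This proves (c).
\end{proof}

We now define $W(0)=E$, and $W(j)=M(BU(N_j);g(j))$ for $1\le j<w$, with $g(j)$ as in Proposition~\ref{prop-C}.

\begin{proposition}\label{prop-W}
For $j<w$ we have $M(j)\simeq e_j\cdot W(j)$, and $W(j)$ is indecomposable.
\end{proposition}
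\begin{proof}
The case $j=0$ is clear, as $\pi_0E$ is local. Let $j\ge1$. Lemma~\ref{lem-M}(c) gives a map $\kappa\colon M(j)\to W(j)$ covering $\gamma$.

The elements $\delta_i^{p^m}$ form a homogeneous system of parameters in $\Fp[x_0,\ldots,x_{j-1}]$, so this ring is free over the subring that they generate. Choose a basis of monomials $z$. Its Poincar\'e polynomial is $e_j$, so the composites $\kappa z$ give a map $M(j)\to e_j\cdot W(j)$. Apply $\pi_*F_E(-,\Er{m+j-1})$. By Lemmas~\ref{lem-M}(a) and~\ref{lem-gr}, the map $\kappa$ becomes the ring map
\[ \Fp[y_0,\ldots,y_{j-1}]\to\Fp[x_0,\ldots,x_{j-1}],\qquad y_i\mapsto\pm\delta_i^{p^m}. \]
Our map therefore becomes an isomorphism, and it is an equivalence by Lemma~\ref{lem-detect}.

To prove indecomposability we use $E'=\Er{m+j}$, which is available because $j<w$. Write $v=v_{m+j}$, and put
\[ C=\pi_*F_E(W(j),E'),\qquad A=\pi_*F_E(M(j),E'). \]
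These are complete rings, with $\gr C=\Fp[v,y_0,\ldots,y_{j-1}]$ and $\gr A=\Fp[v,x_0,\ldots,x_{j-1}]$. Thus they are domains, and Lemma~\ref{lem-gr} shows that
\[ C/v=\Fp[y_0,\ldots,y_{j-1}]\le A/v=\Fp[x_0,\ldots,x_{j-1}]. \]
For degree reasons $I$ maps to zero in $C/v$. So for $0\le i\le j$ we have $v_{m+i}=vu_i$ with $u_i\in C$, and $u_j=1$.

We next identify $u_i$ modulo $v$. We have $[p](t)=\sum_iv_it^{p^i}\pmod{I^2}$, by the choice of the $v_i$ and inspection of degrees. Over $A$ this gives
\[ [p](t)/v=\sum_{i=0}^ju_it^{N_i}\pmod v. \]
On the other hand, $[p](t)=\phi_j(t)\psi_j(t)$, and $\phi_j$ is not a zero-divisor modulo $v$. Hence $v$ divides $\psi_j(t)$, and $\phi_j(t)$ divides $[p](t)/v$. Modulo $v$ these last two series are monic polynomials of the same degree, so they are equal. Thus $u_i=\pm y_i$ in $C/v$ for $i<j$.

Any $E^*$-linear endomorphism of $C$ commutes with $v$ and with $vu_i$. As $v$ is not a zero-divisor, it commutes with $u_i$. If it has degree zero, it therefore acts on $\Fp[y_0,\ldots,y_{j-1}]$ as a scalar. It follows that in any splitting $W(j)=W'\vee W''$, one of the corresponding summands of $C$, say $C'$, satisfies $C'=vC'$. However, $v$ has negative degree and every element of $C$ of degree $2r$ has filtration at least $r$, so $\bigcap_lv^lC=0$. Thus $C'=0$, and $W'=0$ by Lemma~\ref{lem-detect}.
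\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Only the main formula remains. If $w$ is finite, put $b'_w=1/(1-s)$. Then $M(w)\wedge B_+\simeq b'_w\cdot M(w)$ by part (c). Put $b'_j=b_j$ for $j<w$. Using Proposition~\ref{prop-step} and the identity
\[ h_{r+1}(b'_0,\ldots,b'_j)=b'_jh_r(b'_0,\ldots,b'_j)+h_{r+1}(b'_0,\ldots,b'_{j-1}), \]
we find by induction on $k$ that
\[ E\wedge BV_{k+}\simeq\bigvee_{j\le\min(k,w)}s^{d_j}h_{k-j}(b'_0,\ldots,b'_j)\cdot M(j). \]
By part (c), the term with $j=w$ is $\tau_k\cdot H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-conj}]
For $k\le w$ the last displayed wedge is finite, and dualising it gives (a). For (b), take $m=0$ and $n=\infty$, so that $E_{\mathrm{odd}}B=\widetilde{BP}_*B$. The last sentence of Proposition~\ref{prop-step} gives
\[ M(j)\wedge B\simeq(b_j-1)\cdot M(j)\vee\Sg^{2N_j}M(j+1). \]
Apply this $k$ times, and use Theorem~\ref{thm-main}(b).
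\end{proof}

\section{The torsion in $E^*BG$}\label{sec-torsion}

From now on $n$ is finite, so the rings $S_k$ are Noetherian in the graded sense. We write $G=\prod_{i<k}\Zh/p^{r_i}$ with $r_i\ge1$, and put $f_i=[p^{r_i}](x_i)$. If $k>0$, let $G'$ be the product of the first $k-1$ factors, and write $M=E^*BG'$, $x=x_{k-1}$ and $f=f_{k-1}$. The Gysin sequence gives a short exact sequence, up to a shift in the last term:
\begin{equation}\label{eq-gysin}
 0\to\fps{M}{x}/f\to E^*BG\to\ann(f,\fps{M}{x})\to0.
\end{equation}
By induction, $E^*BG$ is finitely generated over $S_k$.

\begin{proposition}\label{prop-Itors}
The group $T(G)$ is killed by a power of $I$. If $k\le w$, then $f_0,\ldots,f_{k-1}$ is regular in $S_k$, with quotient $E^*BG$. If $k<w$, then $T(G)=0$.
\end{proposition}
\begin{proof}
We first claim that $\ann(f,\fps{M}{x})$ is killed by a power of $I$, for every finitely generated $S_{k-1}$-module $M$. Using a prime filtration, we may assume that $M$ is a quotient domain of $S_{k-1}$. If $IM=0$ there is nothing to prove. Otherwise $[p](x)$, and hence $f$, is nonzero in the domain $\fps{M}{x}$. This proves the claim.

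Now take $0\ne c\in E^*$ and $M=E^*BG'$. The module $\ann(c,\fps{M}{x}/f)$ is a quotient of the first Koszul homology group of $(c,f)$ on $\fps{M}{x}$. That group is an extension of $\ann(f,\fps{(M/c)}{x})$ by a quotient of $\fps{\ann(c,M)}{x}$. The first of these is killed by a power of $I$ by the claim, and the second by induction on $k$. Thus~\eqref{eq-gysin} shows that $\ann(c,E^*BG)$ is killed by a power of $I$. As $T(G)$ is finitely generated, the first statement follows.

For the rest we argue as in~\cite[Proposition 5.1]{St}. Suppose that $v_m,\ldots,v_{m+d-1}$ is regular on $M$, with $d\ge1$, and put $M_i=M/I_{m+i}M$. For $i<d$, the series $f$ acts injectively on $\fps{M_i}{x}$, because its lowest coefficient modulo $I_{m+i}$ is a power of $v_{m+i}$. By the snake lemma, $v_m,\ldots,v_{m+d-2}$ is regular on $\fps{M}{x}/f$. Induction on $k$ now gives the second statement, and shows that $v_m$ acts injectively when $k<w$.
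\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torsion}]
Put $Y=F(BV_{k+},E)$. Let $K$ be as in~\eqref{eq-dualH}. Then $H=E\wedge_{MU}K$, so $H^\vee\simeq\Sg^{w-d_w}H$. Dualising Theorem~\ref{thm-main} gives $Y\simeq Y'\vee Y''$, where $Y''$ is a finite wedge of suspensions of the $A(j)$ with $j<w$, and $Y'$ is a product of suspensions of $H$. The homotopy of $Y'$ is killed by $I$, and has Poincar\'e series $s^{d_w-w}\tau_k$ in the cohomological grading.

For $j<w$, the ring $A(j)^*$ is a domain in which $v_m\ne0$, by Lemma~\ref{lem-divide}. A shift of it is a summand of $E^*BV_j$, so it is torsion-free by Proposition~\ref{prop-Itors}. Thus $\pi_*Y'=T(V_k)=\ann(v_m)=\ann(I)$.

We have $Y\wedge_{MU}K=F(BV_{k+},H)$. The maps $\rho$ and $q$ are induced, up to sign, by the inclusion of the bottom cell of $K$ and the projection to its top cell. Each $v_i$ acts as zero on the $MU$-module $H$, so both maps split after smashing with $H$. It follows that $\rho$ is injective on $\pi_*Y'$, and that the image of $q$ contains $\pi_*Y'$. Conversely, the image of $q$ is killed by $I$, because $H^*BV_k$ is. This identifies $T(V_k)$ and its image under $\rho$.

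It remains to check the basis. Let $a_Ux^e$ be admissible, and let $i_0<\cdots<i_{w-1}$ be the first $w$ elements of $U$. In the generating function for admissible monomials, each of these indices contributes $s/(1-s^2)$. An index $i\notin U$ with $u(i)=j<w$ contributes $b_j$, and each index after $i_{w-1}$ contributes $1/(1-s)$. The generating function is therefore $\tau_k$. It thus suffices to show that the images of the admissible monomials under $Q_n\cdots Q_m$ are independent.

Order the monomials $a_{U'}x^{e'}$ first by the sum of the elements of $U'$, and then lexicographically in $(e'_{k-1},\ldots,e'_0)$, breaking any remaining ties arbitrarily. The $Q_l$ are derivations with $Q_la_i=x_i^{p^l}$ and $Q_lx_i=0$. Hence the largest term of $Q_n\cdots Q_m(a_Ux^e)$ is
\[ \pm a_{U\setminus\{i_0,\ldots,i_{w-1}\}}\;x^e\prod_{j<w}x_{i_j}^{N_j}. \]
This term determines $(U,e)$. Indeed, $i_0$ is the first index whose exponent is at least $N_0$, then $i_1$ is the first later index whose exponent is at least $N_1$, and so on. The independence follows.
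\end{proof}

Now suppose that $k=w$. Let $\OO$ be obtained from $S_w$ by inverting the homogeneous elements outside $IS_w$. This is a graded regular local ring of dimension $w$. It has a unit of degree two, so the usual ungraded theory applies to it.

For a sequence $g$ of $w$ elements, let $\ell(g)$ be the length of $\OO/(g)$. As $\OO$ is Cohen--Macaulay, this length, when finite, is additive under factorisation of any one entry. The sequence $f=(f_0,\ldots,f_{w-1})$ is regular, so $\ell(f)$ is finite. Thus $\OO/(f)$ is killed by a power of $I$, and it is the localisation of $T(G)$.

\begin{proposition}\label{prop-length}
We have $\ell(f)=\sum_{K\le pG}|K|^m$.
\end{proposition}
\begin{proof}
Put $\Lm_j=\bigoplus_{i<j}\Zh/p^{r_i}$. For each $j\le w$ and each subgroup $K\le p\Lm_j$, we will construct a standard quotient $R_K=S_j/(g_K)$ in which $f_0,\ldots,f_{j-1}$ vanish, such that:
\begin{itemize}
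\item[(i)] if $j<w$, the homomorphism $\Lm_j\to(R_K^2,+_F)$ sending the generators to the $x_i$ has kernel $K$;
\item[(ii)] $\ell(f)=\sum_{K\le p\Lm_j}|K|^m\,\ell(g_K,f_j,\ldots,f_{w-1})$.
\end{itemize}
When $j=w$ we have $\ell(g_K)=1$ by~\eqref{eq-top}, and $p\Lm_w\cong pG$, so the proposition will follow. The case $j=0$ is trivial.

Suppose that $j<w$ and that $R=R_K$ has been constructed. Identify $L=\Lm_j/K$ with its image in $R$, and write $y=x_j$ and $r=r_j$. For $i\ge0$ and $b\in L$, put
\[ u_{i,b}=[p^i](y)-_Fb\in\fps{R}{y}. \]
We write $\sim$ for equality up to a unit in $\OO/(g_K)$. If $i=0$ or $b\notin pL$, then $u_{i,b}$ lifts to a formal linear combination of the $x$'s that is nonzero modulo $I$, so $u_{i,b}\sim1$.

If $i\ge1$ and $b\in pL$, choose $c\in L$ with $pc=b$, and put $g_{i,b}=\psi_L(u_{i-1,c})$. Formal and ordinary differences agree up to a unit, so Lemma~\ref{lem-divide} gives
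\[ u_{i,b}=[p](u_{i-1,c})\sim g_{i,b}\prod_{pc'=b}u_{i-1,c'}^{p^m}. \]
For $0\le i\le r$, let $U_i$ be the product of the $u_{i,b}$ over $b\in L[p^{r-i}]$. Then $U_0\sim1$ and $U_r=f_j$, and
\[ U_i\sim U_{i-1}^{p^m}\prod_{b\in pL\cap L[p^{r-i}]}g_{i,b}. \]
It follows that
\begin{equation}\label{eq-factor}
 f_j\sim\prod_{i=1}^r\ \prod_{b\in pL\cap L[p^{r-i}]}g_{i,b}^{\,p^{m(r-i)}}.
\end{equation}

Let $\eta$ generate the last summand of $\Lm_{j+1}$. Given a pair $(i,b)$ occurring in~\eqref{eq-factor}, let $K'\le p\Lm_{j+1}$ be generated by $K$ and $p^i\eta-\tilde b$, where $\tilde b\in\Lm_j$ lifts $b$. This gives a bijection between such pairs and the subgroups $K'\le p\Lm_{j+1}$ with $K'\cap\Lm_j=K$. Moreover, $|K'|=p^{r-i}|K|$. Define
\[ R_{K'}=\fps{R}{y}/g_{i,b}. \]
This is a standard quotient of $S_{j+1}$, by Lemma~\ref{lem-divide}. In it we have $u_{i,b}=0$, so $f_j=0$ and $K'$ maps to zero. Equation~\eqref{eq-factor} and the additivity of $\ell$ give (ii) for $j+1$.

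It remains to prove (i) when $j+1<w$. The group $L'=\Lm_{j+1}/K'$ has rank $j+1$ and contains $L$, and $L'[p]$ is generated by $L[p]$ and $z=p^{i-1}\eta-c$. By Lemma~\ref{lem-divide} we have $v_m\ne0$ in the domain $R_{K'}$. Every root $a$ of $[p](t)$ of positive filtration therefore has multiplicity exactly $p^m$, because $[p](t)=[p](t-_Fa)$.

On the other hand, $[p](t)=\phi_L(t)\psi_L(t)$. Each element of $L[p]$ contributes a root of multiplicity $p^m$ to $\phi_L$, and the image of $z$ is a root of $\psi_L$. Thus $z$ and the $p^j$ elements of $L[p]$ have distinct images in $R_{K'}$. As $L'[p]$ has order $p^{j+1}$, it must map injectively. Hence so does $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-abelian}]
Part (c) is Proposition~\ref{prop-length}. If $k\ge w$ then $G$ has a direct factor $G'$ of rank $w$, and $T(G')$ is a nonzero retract of $T(G)$. Together with Proposition~\ref{prop-Itors}, this proves (a).

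For (b), put $x'_j=[p^{r_j-1}](x_j)$, which is the pullback of the $j$-th generator of $E^*BV_w$. Then $f_j=\sum_iv_i\pi_i(x'_j)$. The sequences $(f_0,\ldots,f_{w-1})$ and $(v_m,\ldots,v_n)$ are both regular. Using their two Koszul resolutions, we get
\[ \ann(I,S_w/(f))\cong\Tor_w^{S_w}(S_w/IS_w,S_w/(f))\cong S_w/IS_w. \]
The generator is the top component of the map of Koszul complexes given by the matrix $(\pi_i(x'_j))$ (see~\cite[Section 2.3]{BH}). This is the determinant of that matrix, which is the pullback of $\al$.

For (d), the first condition implies the second by Theorem~\ref{thm-torsion}. The second implies the third because $I$ acts as zero on $H^*BG$. Finally, if $pG\ne0$ we can choose the direct factor $G'$ so that $pG'\ne0$. By (b) and (c), the annihilator of $I$ in $E^*BG'$ has length one after localisation, whereas $T(G')$ has length at least two. So $IT(G')\ne0$, and thus $IT(G)\ne0$.
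\end{proof}

For groups that are not elementary Abelian, we have not determined the full module structure of $T(G)$. In rank $w$, Theorem~\ref{thm-abelian} gives the annihilator of $I$ and the generic length. It is natural to ask whether $T(G)$ then has a filtration whose quotients are free of rank one over $\Fp[x_0,\ldots,x_{w-1}]$. The proof of Proposition~\ref{prop-length} works only after localisation, so it does not settle this question.

\begin{thebibliography}{99}
\bibitem{An} V.~Angeltveit, Topological Hochschild homology and cohomology of $A_\infty$ ring spectra, \emph{Geom. Topol.} 12 (2008), 987--1032.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem{Dr} V.~G.~Drinfel'd, Elliptic modules, \emph{Math. USSR Sbornik} 23 (1974), 561--592.
\bibitem{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.
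\bibitem{GS} J.~P.~C.~Greenlees and N.~P.~Strickland, Varieties and local cohomology for chromatic group cohomology rings, \emph{Topology} 38 (1999), 1093--1139.
\bibitem{Ha} B.~Hanke, Bordism of elementary abelian groups via inessential Brown--Peterson homology, \emph{J. Topol.} 9 (2016), 725--746; arXiv:1503.04563.
\bibitem{JW} D.~C.~Johnson and W.~S.~Wilson, The Brown--Peterson homology of elementary $p$-groups, \emph{Amer. J. Math.} 107 (1985), 427--453.
\bibitem{Os} E.~Ossa, Connective $K$-theory of elementary abelian groups, in \emph{Transformation groups (Osaka, 1987)}, Lecture Notes in Math. 1375, Springer, 1989, 269--275.
\bibitem{Po} G.~Powell, On the $\BP{n}$-cohomology of elementary abelian $p$-groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 8029--8046.
\bibitem{St} N.~P.~Strickland, The $\BP{n}$ cohomology of elementary Abelian groups, arXiv:math/0011120.
\bibitem{Wi} C.~Wilkerson, A primer on the Dickson invariants, \emph{Contemp. Math.} 19 (1983), 421--434.
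\end{thebibliography}

\end{document}
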